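\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title[Multi-magnon bound states]{On the existence of multi-magnon bound states in the XXZ ferromagnet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We consider the XXZ ferromagnet of arbitrary spin on $\Z^d$. We prove that, if two magnons bind at zero momentum, then every number of magnons binds, with a gap independent of that number. On the square lattice this covers every anisotropy $\Delta>1$.
\end{abstract}
\maketitle

\section*{Introduction}
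\noindent
We study the bound states of the Hamiltonian
\begin{equation*}\tag{XXZ}
H=\sum_{\{x,y\}}\Big(\Delta\big(S^2-J^3_xJ^3_y\big)-J^1_xJ^1_y-J^2_xJ^2_y\Big),\qquad \Delta>1,
\end{equation*}
where $J_x$ is a spin $S\in\{\frac12,1,\frac32,\dots\}$ and the sum runs over the pairs of nearest neighbours of $\Z^d$. A \textsl{magnon} is a unit of spin removed from the fully polarized state. The restriction $H_n$ of $H$ to the states with $n$ magnons splits into fibres $H_n(K)$, where $K\in[-\pi,\pi]^d$ is the total momentum. A \textsl{bound state}, or droplet, is an eigenvector of $H_n(K)$ below the essential spectrum. We set
\[
E_n:=\inf\sigma(H_n),\qquad \Sigma_n:=\min_{0<k<n}(E_k+E_{n-k}).
\]
One always has $E_n\leq\Sigma_n$, and the ground state is bound as soon as the inequality is strict.

For the spin $1/2$ chain, bound states of every size go back to H.~Bethe \cite{Bet31}, and their energies are explicit \cite{NS01,NSS07}. There is no such solution for $d\geq2$. The case $n=2$ was treated by M.~Wortis \cite{Wor63} and J.~Hanus \cite{Han63}, and the case $n=3$ was studied numerically in \cite{HT74,NKB13}. T.~Kennedy \cite{Ken05} pointed out the lack of results on droplets in higher dimension. Since then, C.~Fischbacher and G.~Stolz \cite{FS18} have obtained gaps above the droplet spectrum on general graphs when the anisotropy is strong; see \cite{Fis18} for higher spin and \cite{KM14} for other lattice systems at strong coupling. For bosons in the continuum, R.~Seiringer \cite{Sei12} showed that a negative scattering length forces binding for \emph{some} number of particles. We know of no earlier proof that magnons bind for all $n$ in dimension $d\geq2$ outside the regime of strong anisotropy.

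Let $p_d$ be the return probability of the simple random walk on $\Z^d$, and
\[
\Delta_c:=1+2S\,(p_d^{-1}-1).
\]
Thus $\Delta_c=1$ for $d\leq2$. For $d=3$ this is the two-magnon resonance located in \cite{NKB13}, equal to $2.9365\ldots$ when $S=1/2$. Our main result is the following.

\begin{theoremA}
If $\Delta>\Delta_c$, there exists $\eps=\eps(d,S,\Delta)>0$ such that
\[
E_{n+m}\leq E_n+E_m-\eps\quad\text{for every }n,m\geq1.
\]
For $S=1/2$ one can take $\eps=2E_1-E_2$. If $\Delta\leq\Delta_c$, then $E_2=2E_1$.
\end{theoremA}

The range of $\Delta$ is therefore optimal, and so is the constant when $S=1/2$. The difficulty is that magnons exclude each other, so the interaction of two droplets has no evident sign. We let the two droplets overlap freely, and replace their configurations $X$ and $Y$ with
\[
X\cup Y\quad\text{and}\quad X\cap Y,
\]
regarded as configurations of two separate systems. The total number of magnons is preserved. Lemma~\ref{lem:sort} shows that, after summing over relative translations, the energy drops by a definite multiple of the product of the two perimeters. Lemma~\ref{lem:max} bounds the cost of keeping the droplets together by the same product.

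Rearrangements with a quantified gain were used to prove strict sub-additivity for classical fields in \cite{Gar12,Shi17}. The passage to union and intersection is familiar from correlation inequalities \cite{AD78}, and trial functions which only see the nearest particle appear in \cite{Dys57}.

The second theorem shows that large droplets are bound even when two magnons are not.

\begin{theoremB}
Let $d\geq2$ and $\Delta>1$. There are $c>0$ and $n_0$ such that
\[
E_{n+m}\leq E_n+E_m-c\,m^{1-2/d}\quad\text{for }n\geq n_0,\ 1\leq m\leq n.
\]
\end{theoremB}

\begin{corollary}
Let $n\geq2$, and suppose that $\Delta>\Delta_c$ or that $n$ is large. Then $E_n$ is a simple eigenvalue of $H_n(0)$, and for every $K$
\[
\inf\sigma(H_n(K))\leq E_n+\frac{dS|K|_\infty^2}{n},\qquad
\inf\sigma_{\rm ess}(H_n(K))\geq E_n+\eps,
\]
with $\eps>0$ independent of $n$. In particular, for large $n$ there is a bound state at every momentum.
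\end{corollary}

We do not determine which $n$ bind below the range of Theorem~B when $1<\Delta\leq\Delta_c$. Small droplets with large momentum and the isotropic case $\Delta=1$ are not covered either.

\section{Convexity properties}
\noindent
We set $s:=2S$ and write each spin as the symmetric part of $s$ spins $1/2$. Let $\Gamma:=\Z^d\times\Z_s$, and let $\bar v\in\Z^d$ be the \textsl{site} of the vertex $v\in\Gamma$. A \textsl{bond} is a pair $b=\{v,v'\}$ with $|\bar v-\bar v'|=1$. We denote by $\X_n$ the family of subsets of $\Gamma$ with $n$ elements. For $X\in\X_n$, $\bar X$ is the set of its sites, $\partial X$ is the set of bonds with exactly one end in $X$, and $X^b:=X\triangle b$. On $\ell^2(\X_n)$ we consider
\begin{equation}\label{eq:H}
(H_n\psi)(X)=\frac12\sum_{b\in\partial X}\big(\Delta\psi(X)-\psi(X^b)\big),
\end{equation}
see \cite[Section~2]{FS18}. The operator of the Introduction is the restriction of \eqref{eq:H} to the \textsl{symmetric} functions, those invariant under the permutations of the vertices over each site. The projection $\Pi$ onto them is an average, and it commutes with \eqref{eq:H} and with translations. We work on the larger space and keep the notation $H_n$. The fibre $H_n(K)$ acts on the functions which satisfy $\psi(X+t)=e^{iK\cdot t}\psi(X)$ for $t\in\Z^d$ and are square summable modulo translations.

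\begin{defn}
A \textsl{weight} is a function $\mu\geq0$ on a finite union of the sets $\X_k$, $k\geq1$, of one of two kinds. It is \textsl{localized} if it is summable. It is \textsl{periodic} if it is translation invariant and summable modulo translations.
\end{defn}

Sums with a bracketed index, such as $\sum_{[X]}$, $\sum_{[b]}$ or $\sum_{[X,Y]}$, run over all indices in the localized case, and over one representative of each translation orbit in the periodic case. For $b=\{v,v'\}$ we define
\[
\E_b(\mu):=\sum_{V\cap b=\emptyset}\omega\big(\mu(V\cup v),\mu(V\cup v')\big),\qquad
\omega(\alpha,\beta):=\frac\Delta2(\alpha+\beta)-\sqrt{\alpha\beta},
\]
and $\E(\mu):=\sum_{[b]}\E_b(\mu)$. By \eqref{eq:H}, we have $\E(|\psi|^2)\leq\langle\psi,H_n\psi\rangle$ in $\ell^2(\X_n)$ and in each fibre, with equality when $\psi\geq0$.

The function $\omega$ is non-negative, convex and homogeneous of degree one. Hence
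\begin{equation}\label{eq:convex}
\E_b\Big(\sum_i\mu_i\Big)\leq\sum_i\E_b(\mu_i).
\end{equation}
If $\pi,\pi'$ are probability vectors and $\kappa(\pi,\pi'):=\sum_i(\sqrt{\pi_i}-\sqrt{\pi_i'})^2$, then
\begin{equation}\label{eq:ims}
\sum_i\omega(\pi_i\alpha,\pi_i'\beta)=\omega(\alpha,\beta)+\tfrac12\sqrt{\alpha\beta}\;\kappa(\pi,\pi').
\end{equation}

\begin{lemma}\label{lem:basic}
The bottom of the spectrum of both $H_n$ and $H_n(0)$ is $E_n$, with or without the restriction to symmetric functions. Every weight satisfies
\begin{equation}\label{eq:lower}
\E(\mu)\geq\sum_{[X]}E_{|X|}\,\mu(X),\qquad
\E(\mu)\geq\frac{\Delta-1}2\sum_{[X]}|\partial X|\,\mu(X).
\end{equation}
Moreover, $E_1=ds(\Delta-1)$, $E_{n+m}\leq E_n+E_m$ and $E_n\leq Cn^{1-1/d}$.
\end{lemma}
\begin{proof}
If $\mu$ has finite support, $\Pi\mu$ is an average of finitely many images of $\mu$ under automorphisms of $\Gamma$. So $\E(\Pi\mu)\leq\E(\mu)$ by \eqref{eq:convex}, and the restriction does not change the bottom of $H_n$. The bottom of $H_n(K)$ is continuous in $K$. It is least at $K=0$, as one sees by replacing $\psi$ with $|\psi|$. This gives the first statement and the first inequality in \eqref{eq:lower}. The second one follows from $2\sqrt{\alpha\beta}\leq\alpha+\beta$.

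For $n=1$, equality holds in the second inequality for constant $\mu$. Sub-additivity follows by placing two finitely supported trial functions far apart. For the last bound, we test $H_n$ on a single configuration which fills a cube in lexicographic order.
\end{proof}

We also use functions $F\geq0$ of a pair of configurations, with $\|F\|^2:=\sum_{[X,Y]}F(X,Y)^2$ finite. In the periodic case, $F$ is invariant under simultaneous translations. The quadratic form of $H\otimes1+1\otimes H$ is
\[
\E^{(2)}(F):=\sum_{[b]}\E^{(2)}_b(F),\qquad
\E^{(2)}_b(F):=\sum_Y\E_b\big(F(\cdot,Y)^2\big)+\sum_X\E_b\big(F(X,\cdot)^2\big).
\]

\section{The spectral setting}
\noindent
The next statement is the lower bound in the HVZ theorem. We give the proof because of the hard core.

\begin{prop}\label{prop:hvz}
For $n\geq2$ and every $K$, $\inf\sigma_{\rm ess}(H_n(K))\geq\Sigma_n$. If $n=1$ or $E_n<\Sigma_n$, then $E_n$ is a simple eigenvalue of $H_n(0)$, with a positive symmetric eigenfunction.
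\end{prop}
\begin{proof}
We fix $L\geq1$ and measure distances with $|\cdot|_\infty$. Only finitely many orbits satisfy $\operatorname{diam}\bar X<2nL$. So it is enough to prove that $\E(\mu)\geq\Sigma_n-C_nL^{-2}$ for every periodic weight $\mu$ on $\X_n$ of mass one which vanishes on them.

To each ordered splitting $X=Y\sqcup Z$ into non-empty sets we associate
\[
\chi(Y,Z):=\min\big\{1,\big(L^{-1}\operatorname{dist}(\bar Y,\bar Z)-1\big)_+\big\}.
\]
If $\mu(X)>0$, some splitting has $\chi=1$. Let $\pi$ be the probability on the splittings of $X$ proportional to $\chi^2$. We set $F(Y,Z)^2:=\mu(Y\cup Z)\pi(Y,Z)$ on disjoint pairs, and $F:=0$ on the others. Then $F$ vanishes whenever $Y$ and $Z$ meet the same bond.

A move $X\to X^b$ identifies the splittings of the two sets and changes each $\chi$ by at most $1/L$. Therefore \eqref{eq:ims} gives $\E^{(2)}(F)\leq\E(\mu)+C_nL^{-2}$. On the other hand, $\E^{(2)}(F)\geq\Sigma_n$, by \eqref{eq:convex} and \eqref{eq:lower} applied to the two marginals of $F^2$.

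Any two elements of $\X_n$ are joined by a sequence of moves. So, when $E_n$ is an eigenvalue, it is simple and has a positive eigenfunction $\psi$, by the Perron--Frobenius argument. Since $\Pi\psi$ is also an eigenfunction, $\psi$ is symmetric.
\end{proof}

\section{Solutions with two magnons}
\noindent
For $\lambda>0$, the Green function of $\Z^d$ is
\[
G_\lambda(w)=\int_0^\infty e^{-(2d+\lambda)t}\prod_{j=1}^dI_{w_j}(2t)\,dt,
\]
where $I_k$ is the modified Bessel function. It is positive and summable, and it solves $(2d+\lambda)G_\lambda(w)=\sum_{w'\sim w}G_\lambda(w')$ for $w\neq0$. It has the symmetries of the cube. It is non-increasing in each $|w_j|$, because $I_k(t)$ decreases with $|k|$.

The ratio $G_\lambda(e_1)/G_\lambda(0)$ is the expectation of $(1+\lambda/2d)^{-\tau}$, where $\tau$ is the time at which the walk from $e_1$ hits the origin. So it decreases continuously from $p_d$ to $0$. We set
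\[
\delta:=1+\frac{\Delta-1}s.
\]
The condition $\Delta>\Delta_c$ means $\delta p_d>1$. In this case we fix $\lambda>0$ such that $G_\lambda(0)=\delta G_\lambda(e_1)$, and define
\[
\phi:=\min\Big\{1,\frac{G_\lambda}{G_\lambda(e_1)}\Big\},\quad
M:=\sum_{w\neq0}\phi(w)^2,\quad D:=\sum_w\big(\phi(w+e_1)-\phi(w)\big)^2.
\]
The function $\phi$ has the same symmetry and monotonicity as $G_\lambda$. It equals $1$ for $|w|\leq1$, so $M\geq2$.

\begin{lemma}\label{lem:two}
If $\Delta>\Delta_c$, then
\begin{equation}\label{eq:two}
2(\delta-1)-D=\lambda M/d,
\end{equation}
and $\lambda=2E_1-E_2$ when $s=1$. If $\Delta\leq\Delta_c$, then $E_2=2E_1$.
\end{lemma}
\begin{proof}
On $\Z^d\setminus\{0\}$ we consider the operator
\[
(\mathcal L\varphi)(w):=\sum_{w'\sim w,\ w'\neq0}\big(\varphi(w)-\varphi(w')\big)-(\delta-1)\mathbf 1_{\{|w|=1\}}\varphi(w).
\]
Our choice of $\lambda$ gives $\mathcal L\phi=-\lambda\phi$. We multiply by $\phi$ and sum. Because $\phi$ does not vary along the edges at the origin, we obtain $dD-2d(\delta-1)=-\lambda M$. For $s=1$, $\mathcal L$ on even functions is $H_2(0)-2E_1$ in the relative coordinate. Its positive eigenfunction $\phi$ is then the ground state.

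Now let $\delta p_d\leq1$, so that $d\geq3$. The positive function $G_0$ satisfies $\mathcal LG_0=(p_d^{-1}-\delta)\mathbf 1_{\{|w|=1\}}G_0\geq0$. Hence $\mathcal L\geq0$. A symmetric function of momentum zero has the form $\psi(\{v,v'\})=\varphi(\bar v-\bar v')$. Dropping the non-negative terms of the moves to or from $\bar v=\bar v'$, we find
\[
\langle\psi,(H_2(0)-2E_1)\psi\rangle\geq\tfrac12s^3\langle\varphi,\mathcal L\varphi\rangle\geq0.\qedhere
\]
\end{proof}

\section{The rearrangement of two configurations}
\noindent
Given $F\geq0$ on $\X_n\times\X_m$, we define two weights of the same kind as $F$,
\[
\mu_\cup(Z):=\sum_{X\cup Y=Z}F(X,Y)^2,\qquad \mu_\cap(Z):=\sum_{X\cap Y=Z}F(X,Y)^2\qquad(Z\neq\emptyset).
\]
With $N:=n+m$ and $E_0:=0$, inequality \eqref{eq:lower} gives
\begin{equation}\label{eq:sorted}
\E(\mu_\cup)+\E(\mu_\cap)\geq\sum_{[X,Y]}F(X,Y)^2\big(E_{N-|X\cap Y|}+E_{|X\cap Y|}\big).
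\end{equation}
For a weight $\mu$ and a bond $b=\{v,v'\}$, we set
\[
A_b(\mu):=\frac12\sum_{X:\,b\in\partial X}\mu(X),\quad
\rho_\mu(v):=\sum_{X\ni v}\mu(X),\quad \nabla_b\rho_\mu:=\rho_\mu(v)-\rho_\mu(v').
\]

\begin{lemma}\label{lem:sort}
Let $\mu,\nu$ be weights on $\X_n,\X_m$. Suppose that $F(X,Y)^2=\mu(X)\nu(Y)$ whenever $b\in\partial X\cap\partial Y$. Then
\[
\E_b(\mu_\cup)+\E_b(\mu_\cap)\leq\E_b^{(2)}(F)-2(\Delta-1)A_b(\mu)A_b(\nu)+\frac\Delta2\nabla_b\rho_\mu\nabla_b\rho_\nu.
\]
\end{lemma}
\begin{proof}
We divide the pairs $(X,Y)$ into classes according to $V:=X\setminus b$ and $U:=Y\setminus b$. The form $\E_b^{(2)}(F)$ is the sum of the contributions of the classes. By \eqref{eq:convex}, the left-hand side is at most the sum of the same quantities computed class by class. In each class the numbers $|X\cap b|$ and $|Y\cap b|$ are fixed.

If neither number is $1$, the class contributes nothing to either side. Suppose that $|X\cap b|=1$ and $|Y\cap b|\neq1$. If $Y\cap b=\emptyset$, the union agrees with $X$ on $b$ and the intersection misses $b$. If $b\subset Y$, the intersection agrees with $X$ on $b$ and the union contains $b$. In both cases the class contributes equally to $\E_b(\mu_\cup)+\E_b(\mu_\cap)$ and to $\E_b^{(2)}(F)$. The same holds with $X$ and $Y$ exchanged.

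There remain the classes where both numbers are $1$. Let $\alpha,\alpha',\beta,\beta'\geq0$ be given by
\[
\alpha^2=\mu(V\cup v),\quad\alpha'^2=\mu(V\cup v'),\quad\beta^2=\nu(U\cup v),\quad\beta'^2=\nu(U\cup v').
\]
The contribution to $\E_b^{(2)}(F)$ is
\[
(\beta^2+\beta'^2)\,\omega(\alpha^2,\alpha'^2)+(\alpha^2+\alpha'^2)\,\omega(\beta^2,\beta'^2).
\]
When $X$ and $Y$ occupy different ends of $b$, the union contains $b$ and the intersection misses it. When they occupy the same end, so do the union and the intersection. Thus the contribution to the left-hand side is $2\omega(\alpha^2\beta^2,\alpha'^2\beta'^2)$. The first contribution minus the second equals
\begin{multline*}
\tfrac12(\alpha-\alpha')^2(\beta-\beta')^2+\tfrac{\Delta-1}2(\alpha^2+\alpha'^2)(\beta^2+\beta'^2)\\
-\tfrac\Delta2(\alpha^2-\alpha'^2)(\beta^2-\beta'^2).
\end{multline*}
We drop the first term and sum over $V$ and $U$, which vary independently. Since $\sum_V(\alpha^2+\alpha'^2)=2A_b(\mu)$ and $\sum_V(\alpha^2-\alpha'^2)=\nabla_b\rho_\mu$, and likewise for $\nu$, the inequality follows.
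\end{proof}

\section{The sub-additivity property of $E$}
\noindent
In this section $\Delta>\Delta_c$. Given a finite non-empty set $Z\subset\Z^d$, let $r_j(Z)$ be the number of maximal segments parallel to $e_j$ contained in $Z$, and
\[
\Phi_Z(x):=\max_{z\in Z}\phi(x-z).
\]

\begin{lemma}\label{lem:max}
For every such $Z$,
\begin{itemize}
\item[(a)] $\sum_x\big(\Phi_Z(x+e_j)-\Phi_Z(x)\big)^2\leq D\,r_j(Z)$ for $1\leq j\leq d$,
\item[(b)] $\sum_{x\notin Z}\Phi_Z(x)^2\leq\frac Md\sum_jr_j(Z)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a). Let $R$ be a segment parallel to $e_j$. On each line parallel to $e_j$, the function $\Phi_R$ is obtained from a translate of $\phi$ by repeating its maximal value. So the sum equals $D$ when $Z=R$. In general $\Phi_Z=\max_R\Phi_R$ over the maximal segments, and we use
\[
\big(\max_Ra_R-\max_Ra_R'\big)^2\leq\sum_R(a_R-a_R')^2.
\]

(b). For $w\neq0$ and each of the $2d$ unit vectors $e$, let $\xi_e(w):=(e\cdot w)_+/|w|_1$. Then $\sum_e\xi_e=1$ and, by symmetry, $\sum_{w\neq0}\xi_e(w)\phi(w)^2=M/2d$.

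Given $x\notin Z$, we choose among the points $z\in Z$ which maximize $\phi(x-z)$ one for which $|x-z|_1$ is least. If $\xi_e(x-z)>0$, then $z+e\notin Z$. Indeed, $z+e$ is closer to $x$, and $\phi(x-z-e)\geq\phi(x-z)$. Therefore
\[
\sum_{x\notin Z}\Phi_Z(x)^2\leq\sum_{\substack{(z,e):\ z\in Z\\ z+e\notin Z}}\ \sum_{x\neq z}\xi_e(x-z)\phi(x-z)^2.
\]
There are $2\sum_jr_j(Z)$ such pairs $(z,e)$, and each contributes $M/2d$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The last statement is in Lemma~\ref{lem:two}. We set $\eps:=\lambda$ if $s=1$ and $\eps:=s\lambda/3$ otherwise. We prove that $\Sigma_N-E_N\geq\eps$ by induction on $N\geq2$.

Let $n+m=N$ be such that $E_n+E_m=\Sigma_N$. By the inductive hypothesis and Proposition~\ref{prop:hvz}, $H_n(0)$ and $H_m(0)$ have positive, symmetric, normalized ground states $\psi$ and $\psi'$. We denote by $\langle\cdot\rangle$ and $\langle\cdot\rangle'$ the averages over orbits with weights $\psi^2$ and $\psi'^2$. The densities of these weights are constant on $\Gamma$. The numbers
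\[
A_j:=A_b(\psi^2),\qquad B_j:=A_b(\psi'^2)
\]
depend only on the direction $j$ of $b$. We set $\Theta:=\sum_jA_jB_j>0$.

Let $q(X)$ be the number of sites which are neither empty nor full; it is zero if $s=1$. The number of bonds of $\partial X$ with direction $j$ has average $2s^2A_j$. It is at least $2s\,r_j(\bar X)$, because each end of a maximal segment faces an empty site. It is also at least $s\,q(X)$: if $x$ is neither empty nor full, each vertex over $x+e_j$ is joined to a vertex over $x$ by a bond of $\partial X$. Hence
\begin{equation}\label{eq:runs}
\langle r_j\rangle\leq sA_j,\quad\langle q\rangle\leq2sA_j,\qquad
\langle r_j\rangle'\leq sB_j,\quad\langle q\rangle'\leq2sB_j.
\end{equation}
We consider the periodic function
\[
F(X,Y):=\psi(X)\psi'(Y)f(X,Y),\qquad f(X,Y):=\max_{x\in\bar X,\ y\in\bar Y}\phi(x-y).
\]
Its norm is finite, since $\sum_tf(X,Y+t)^2\leq nm\sum_w\phi(w)^2$.

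First, we estimate its energy. The eigenvalue equations give the ground state representation $\E^{(2)}(F)=\Sigma_N\|F\|^2+T+T'$, where
\[
T=\frac12\sum_{[b]}\sum_{V\cap b=\emptyset}\psi(V\cup v)\psi(V\cup v')\sum_Y\psi'(Y)^2\big(f(V\cup v,Y)-f(V\cup v',Y)\big)^2
\]
and $T'$ is obtained by exchanging the two droplets. The value $f(V\cup v,Y)$ is the maximum of $\Phi_{\bar Y}(\bar v)$ and of a number independent of $v$. So the difference in $T$ is at most $|\Phi_{\bar Y}(\bar v)-\Phi_{\bar Y}(\bar v')|$ in absolute value.

Let $b$ have direction $j$. We sum over the translates of $Y$ with Lemma~\ref{lem:max}(a), and then over the orbits with \eqref{eq:runs}. This bounds the sum over $Y$ by $sDB_j$. Also, $\sum_V\psi(V\cup v)\psi(V\cup v')\leq A_j$. There are $s^2$ orbits of bonds in each direction, so $T\leq\frac12s^3D\Theta$. The same bound holds for $T'$.

Next, we rearrange. If $b\in\partial X\cap\partial Y$, then $f(X,Y)=1$. So Lemma~\ref{lem:sort} applies to every bond, and its last term vanishes. Using $\Delta-1=s(\delta-1)$ and \eqref{eq:two}, we obtain
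\begin{equation}\label{eq:upper}
\begin{split}
\E(\mu_\cup)+\E(\mu_\cap)&\leq\Sigma_N\|F\|^2+s^3D\Theta-2s^2(\Delta-1)\Theta\\
&=\Sigma_N\|F\|^2-s^3\lambda M\Theta/d.
\end{split}
\end{equation}
Let $F_0$ be the restriction of $F$ to disjoint pairs. The factor in \eqref{eq:sorted} is $E_N$ on these pairs and at least $\Sigma_N$ on the others. Comparing with \eqref{eq:upper}, we find
\begin{equation}\label{eq:gap}
(\Sigma_N-E_N)\|F_0\|^2\geq s^3\lambda M\Theta/d.
\end{equation}

Finally, we estimate $\|F_0\|$. We fix $X$ and $Y$, and set $Z:=\bar X-\bar Y$, so that $f(X,Y+t)=\Phi_Z(t)$. The difference of two segments parallel to $e_j$ is again such a segment, whence $r_j(Z)\leq r_j(\bar X)r_j(\bar Y)$. If $X$ and $Y+t$ are disjoint, then either $t\notin Z$, or $t=x-y$ with $x\in\bar X$ and $y\in\bar Y$ both not full. By Lemma~\ref{lem:max}(b),
\[
\sum_{t:\,X\cap(Y+t)=\emptyset}f(X,Y+t)^2\leq\frac Md\sum_jr_j(\bar X)r_j(\bar Y)+q(X)q(Y).
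\]
We average and use \eqref{eq:runs}. This gives $\|F_0\|^2\leq s^2(M+4)\Theta/d$, where the summand $4$ is absent if $s=1$. Since $M\geq2$, inequality \eqref{eq:gap} yields $\Sigma_N-E_N\geq\eps$. For $s=1$, Lemma~\ref{lem:two} gives $\eps=2E_1-E_2$.
\end{proof}

\section{Large droplets}
\noindent
Now $d\geq2$ and $\Delta>1$ is arbitrary. The positive constants $c,C$ depend only on $d,S,\Delta$. For an integer $L\geq1$, let $Q_L:=\{x\in\Z^d:|x|_\infty\leq L\}$. Let $\theta_L$ be the multiple of $\prod_j(2L-|x_j|)_+$ with $\sum\theta_L^2=1$. It is supported in $Q_{2L}$ and
\[
\theta_L^2\leq CL^{-d},\quad\theta_L^2\geq cL^{-d}\text{ on }Q_L,\quad|\theta_L(\cdot+e_j)-\theta_L|\leq CL^{-1-d/2}.
\]
Given $X\in\X_n$ and $z\in\Z^d$, we set
\[
u_z:=\frac1s\sum_{v\in X}\theta_L(z-\bar v)^2,\qquad a_z:=\sqrt{u_z(1-u_z)},\qquad W:=\sum_za_z^2.
\]
Note that $1-u_z$ is the same sum over $v\notin X$. Let $P_z$ be the number of bonds of $\partial X$ lying over $z+Q_{2L}$, and $h:=\min\{L,n^{1/d}\}$.

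\begin{lemma}\label{lem:interface}
For every $X\in\X_n$ and $\eta>0$,
\begin{itemize}
\item[(a)] $W\geq c|\partial X|$ and $W\geq c\,h\,n^{1-1/d}$,
\item[(b)] the sum of $a_z^2$ over the points with $P_z\leq(\eta h)^{d-1}$ is at most $C\eta h|\partial X|$.
\end{itemize}
\end{lemma}
\begin{proof}
(a). We regard $\Gamma$ as a group. The function $g(t):=|(X+t)\setminus X|$, $t\in\Gamma$, is sub-additive. Let $g_L$ be its maximum on $T_L:=Q_L\times\Z_s$. Writing $u_z(1-u_z)$ as a sum over pairs $v\in X$, $v'\notin X$, we get $W\geq cL^{-d}\sum_{T_L}g$. Each element of $T_L$ is the sum of two elements of $T_L$ in at least $L^d$ ways. Hence $L^dg_L\leq2\sum_{T_L}g$ and $W\geq cg_L$. The first inequality follows from $|\partial X|\leq2ds\,g_L$.

For $R:=\lceil n^{1/d}\rceil$ we have $|T_R|\geq2n$, while $\sum_{t\in\Gamma}(n-g(t))=n^2$. So $n/2\leq g_R\leq\lceil R/L\rceil g_L$, which gives the second inequality.

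(b). A subset $U$ of a cube $Q$ has at least $\min\{|U|,|Q\setminus U|\}^{1-1/d}$ boundary edges inside $Q$, by \cite{BL91}. We apply this to $Q=z+Q_{2L}$ and $U=\bar X\cap Q$, which has at most $P_z$ such edges. At most $2P_z$ sites of $Q$ are neither empty nor full. So either $X$ or its complement has at most $CP_z^{d/(d-1)}$ vertices over $Q$, and
\[
a_z^2\leq CL^{-d}P_z^{d/(d-1)}.
\]
We conclude with $\sum_zP_z\leq CL^d|\partial X|$.
\end{proof}

\begin{prop}\label{prop:loc}
For all $n,L\geq1$ there is a localized weight $\mu$ on $\X_n$, of mass one, such that
\begin{itemize}
\item[(a)] $\E(\mu)\leq E_n+CL^{-2}$,
\item[(b)] $A_b(\mu)\geq c\,h^{d-1}L^{-d}$ for every bond over $Q_L$,
\item[(c)] $\sup_b|\nabla_b\rho_\mu|\leq Ch^dL^{-d-1}$ and $\sum_b|\nabla_b\rho_\mu|\leq Cn/L$.
\end{itemize}
\end{prop}
\begin{proof}
Let $\mu_0$ be a finitely supported probability with $\E(\mu_0)\leq E_n+L^{-2}$. We draw $X$ from $\mu_0$, and then $z$ with probability $\pi_z(X):=a_z^2/W$. Let $\mu_1$ be the law of $X-z$.

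Under a move along $b=\{v,v'\}$, both $\sqrt{u_z}$ and $\sqrt{1-u_z}$ change by at most $|\theta_L(z-\bar v)-\theta_L(z-\bar v')|$, because they are Euclidean norms in which one entry changes. So the vector $a$ changes by at most $C/L$ in $\ell^2$. By Lemma~\ref{lem:interface}(a),
\[
\kappa\big(\pi(X),\pi(X^b)\big)\leq\frac C{L^2W}\leq\frac C{L^2|\partial X|}.
\]
From \eqref{eq:convex}, \eqref{eq:ims} and $2\sqrt{\alpha\beta}\leq\alpha+\beta$, we obtain
\[
\E(\mu_1)\leq\E(\mu_0)+\frac14\sum_X\mu_0(X)\sum_{b\in\partial X}\kappa\big(\pi(X),\pi(X^b)\big)\leq E_n+CL^{-2}.
\]

By Lemma~\ref{lem:basic} and the Markov inequality, $|\partial X|\leq Cn^{1-1/d}$ with probability at least $1/2$. For these $X$ and a small fixed $\eta$, Lemma~\ref{lem:interface} shows that $P_z>(\eta h)^{d-1}$ with conditional probability at least $1/2$. Hence the mean of $P_0$ under $\mu_1$ is at least $ch^{d-1}$.

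Let $\mu_2$ be the average of $\Pi\mu_1$ over the permutations of the coordinates. The mean of $P_0$ is unchanged, and it is now shared equally among the $ds^2$ orbits of bonds. We take for $\mu$ the law of $X+t$, where $X$ and $t$ are independent with laws $\mu_2$ and $\theta_{3L}^2$. Neither step increases the energy, by \eqref{eq:convex}. This proves (a).

We have $A_b(\mu)=\sum_t\theta_{3L}(t)^2A_{b-t}(\mu_2)$. If $b$ lies over $Q_L$, every translate of $b$ over $Q_{2L}$ occurs with $t\in Q_{3L}$. This proves (b).

Finally, $\rho_\mu=\theta_{3L}^2*\rho_{\mu_2}$, where $\rho_{\mu_2}$ depends only on the site, takes values in $[0,1]$ and has sum at most $n$. The increments of $\theta_{3L}^2$ are bounded by $CL^{-d-1}$ pointwise and by $C/L$ in $\ell^1$. This proves (c).
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $m\leq n$, $k:=m^{1/d}$ and $L:=\lceil\Lambda k\rceil$, with $\Lambda\geq1$ to be chosen. Then $k\leq h\leq L\leq2\Lambda k$. Let $\mu$ and $\nu$ be the weights given by Proposition~\ref{prop:loc} for $n$ and $m$, with the same $L$. We apply Lemma~\ref{lem:sort} to $F^2=\mu\otimes\nu$ and sum over all bonds. The right-hand side of \eqref{eq:sorted} is at least $E_{n+m}$. With $\gamma:=(hk)^{d-1}L^{-d}$, we obtain
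\[
E_n+E_m-E_{n+m}\geq c\gamma-Ch^dk^dL^{-d-2}-CL^{-2}.
\]
The first error is $C\gamma hk/L^2\leq C\gamma/\Lambda$. The second one is $C\gamma L^{d-2}(hk)^{1-d}$. It is at most $C\gamma/\Lambda$ if $h=L$, and at most $C\gamma(2\Lambda)^{d-2}n^{-1+1/d}$ if $h=n^{1/d}$. We choose first $\Lambda$ and then $n_0$ so large that the errors add up to at most $c\gamma/2$. Since $\gamma\geq(2\Lambda)^{-d}m^{1-2/d}$, the theorem follows.
\end{proof}

\begin{proof}[Proof of the Corollary]
By Theorems~A and B, $\Sigma_n-E_n\geq\eps$ with $\eps>0$ independent of $n$. Proposition~\ref{prop:hvz} gives the bound on the essential spectrum and a normalized, positive, symmetric ground state $\psi$. We test $H_n(K)$ on the symmetric function $\psi(X)\exp\big(\frac inK\cdot\sum_{v\in X}\bar v\big)$. Its energy exceeds $E_n$ by at most
\[
\sum_{[b]}A_b(\psi^2)\Big(1-\cos\frac{|K|_\infty}n\Big)\leq\frac{E_n}{\Delta-1}\cdot\frac{|K|_\infty^2}{2n^2},
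\]
where we used \eqref{eq:lower}. We conclude with $E_n\leq nE_1=2ndS(\Delta-1)$.
\end{proof}

\end{document}
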